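\documentclass[10pt, reqno]{amsart}
\usepackage{enumitem,fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\net}{\mathcal{N}}

\title{The Cost of Sorting with Communicating Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felsner and Pergel studied the number of moves needed to sort $n$ items with a
fixed network of stacks and queues. For two stacks that can exchange items, they
proved a lower bound of $\Omega(n^{2-\varepsilon})$, leaving open whether $o(n^2)$
moves suffice. We show that they do not, and we find the order of growth for every
network: if a network sorts all permutations, then it needs $\Theta(n\log n)$ or
$\Theta(n^{1+1/d})$ moves, where the integer $d$ can be read off its strong
components. We also show that minimizing the number of moves is NP-hard for two and
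for three communicating stacks, the two cases that had remained open.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that items numbered $1,\dotsc,n$ wait in a line in some order and must be
delivered in increasing order. We have $k$ stacks, and three kinds of moves are allowed.
\begin{enumerate}[left=40pt]
  \item[(load)] Push the first waiting item onto one of the stacks.
  \item[(shuffle)] Move the top item of one stack onto another stack.
  \item[(unload)] Deliver the top item of one of the stacks.
\end{enumerate}
Each item is loaded once and unloaded once, so only the number of shuffles varies.
For example, with two stacks, $231$ needs no shuffle. The permutation $2341$ needs
one, since two of the items $2$, $3$, $4$ are loaded onto the same stack before any
of them can leave.

Two stacks sort every permutation with at most $n^2$ shuffles: load everything, and
then dig out each item in turn. In this paper, we show that this is optimal up to a
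constant factor for almost all permutations. This is one case of a classification
of all finite networks of stacks and queues. We also show that, for every fixed
$k\ge 2$, it is NP-hard to find the least number of shuffles for a given
permutation. The precise statements are in Section~\ref{sec:results}.

\subsection{Prior Work}

Sorting with networks of stacks and queues goes back to Knuth \cite{knuth}, Even and
Itai \cite{evenitai}, and Tarjan \cite{tarjan}. Felsner and Pergel \cite{fp}
allowed the network to have cycles and counted moves. They characterized the
networks that need $\Theta(n\log n)$ moves. For two stacks, they proved a lower
bound of $\Omega(n^{2-\varepsilon})$ for every $\varepsilon>0$, which is the best
earlier bound that we know of.

For $k\ge4$ stacks, minimizing the number of shuffles is NP-hard and hard to
approximate; see Unger \cite{unger} and K\"onig and L\"ubbecke \cite{kl}. Those
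results come from graph coloring and do not cover $k=2$ or $k=3$. Mihal\'ak and Pont
\cite{mp} returned to the case $k=2$ and gave approximation algorithms for a
restricted version of it.

Our proofs share two features with the work of Molla and Nelson \cite{mn} on the sock-sorting
problem of Defant and Kravitz \cite{dk}. The first is to follow a stack only at the
level of colors, with each color forming a single block. Our items have no colors,
so we supply some in proving the lower bounds. The second is their
interlaced sequence, in which a place on the stack is handed from one color to the
next for arbitrarily long. We use many of these sequences side by side to prove
hardness of approximation. The rule that we use to choose colors is the random
sampling familiar from skip lists \cite{pugh}. Our upper bounds are radix sorts,
and we claim no novelty for them.

\section{Preliminary discussion and a description of the results}

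\subsection{Additional Definitions and Notation}

A \textit{network} $\net$ is a finite directed graph with an \textit{input}, which
no arc enters, and an \textit{output}, which no arc leaves. Every other node is a
stack or a queue. A \textit{move} along an arc takes the available item from its
tail and adds it to its head. We assume that every node lies on a walk from the
input to the output and that no stack has a loop, since other nodes and such loops
are useless.

A \textit{schedule} is a legal sequence of moves. It \textit{sorts} a permutation
$\pi$ if, when the input releases the items in the order $\pi$, all of them reach
the output in increasing order. Let $f_\net(n)$ be the least $M$ such that every
permutation of length $n$ is sorted by a schedule with at most $M$ moves. If there
is no such $M$, then $f_\net(n):=\infty$.

We \textit{restrict} a schedule to a set of items by erasing all moves of the other
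items. The result is again a legal schedule.

A strong component of $\net$, other than the input and the output, is
\begin{itemize}
  \item \textit{trivial} if it is a single node without a loop;
  \item \textit{slow} if it consists of two stacks, or if it is a directed cycle of
    queues with no further arcs (a single queue with a loop counts as a cycle); and
  \item \textit{fast} otherwise.
\end{itemize}
The \textit{depth} of $\net$ is the largest number of slow components met by one
path from the input to the output.

We use the standard picture of two stacks as a \textit{tape}. From left to right,
write stack $1$ from bottom to top, then a \textit{cursor}, and then stack $2$ from
top to bottom. Items are loaded and unloaded next to the cursor, and a shuffle moves
the cursor over one item. Two items never change their relative order on the tape.

\subsection{Interlaced sequences}

A \textit{timetable} is a word in which every item appears exactly twice. A schedule
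on two stacks \textit{follows} the timetable if its loads and unloads occur in the
order of this word, where the first occurrence of an item stands for its load and
the second for its unload. In the notation of \cite{mn}, let
\[
  I(t_0,\dotsc,t_j):=t_1t_0\,t_2t_1\dotsm t_jt_{j-1}.
\]
A \textit{strand} is a sequence of items $t_0,\dotsc,t_j$ whose occurrences spell
$t_0\,I(t_0,\dotsc,t_j)\,t_j$, where the two letters of each pair $t_it_{i-1}$ are
consecutive in the timetable. Each such pair is a \textit{visit} to the strand. A
visit replaces the current item of the strand with a new one.

Consider a part of a timetable that consists only of visits. Between visits, each
strand has one item on the tape. The \textit{position} of the strand is the rank of
this item from the left.

\begin{observation}\label{obs:strand}
In such a part of a timetable, every schedule that follows it has the following
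properties.
\begin{enumerate}[label=(\roman*)]
  \item\label{drift} If $s$ shuffles occur between the load and the unload of a
    visit, then the absolute changes that this visit makes to the positions sum to
    at most $2s$.
  \item\label{travel} Consider two consecutive visits. Let $y$ and $y'$ be the
    positions of the visited strands, each taken just before its visit. If $s$
    shuffles occur between the two unloads, then $|y-y'|\le s+1$.
\end{enumerate}
\end{observation}
\begin{proof}
Every item that lies between the new item and the old item is shuffled during the
visit. So the visited strand jumps over at most $s$ others, and each of those moves
by one position. This proves \ref{drift}.

For \ref{travel}, consider the items on the tape just after the first visit. Either
$y-1$ or $y$ of them are to the left of the cursor. Just before the next unload,
either $y'-1$ or $y'$ of these same items are to the left of the cursor. Each
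shuffle changes this number by at most one, and the load does not change it.
\end{proof}

\subsection{The cost of sorting}\label{sec:results}

Our main theorem covers every network. The implied constants depend on the network.

\begin{theorem}\label{thm:main}
Let $\net$ be a network of depth $d$.
\begin{enumerate}[label=(\Roman*)]
  \item\label{I} If $\net$ has a fast component, then $f_\net(n)=\Theta(n\log n)$.
  \item\label{II} If $\net$ has no fast component and $d\ge1$, then
    $f_\net(n)=\Theta(n^{1+1/d})$. The lower bound holds for all but an
    exponentially small fraction of the permutations of length $n$.
  \item\label{III} If $\net$ has no fast component and $d=0$, then
    $f_\net(n)=\infty$ for all large $n$.
\end{enumerate}
In particular, two communicating stacks need $\Theta(n^2)$ moves.
\end{theorem}

The new part is the lower bound in \ref{II}. Parts \ref{I} and \ref{III} go back to
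\cite{fp} and \cite{tarjan}, and we include their short proofs for completeness.

The other two theorems concern the model of the introduction.

\begin{theorem}\label{thm:np}
For every fixed $k\ge2$, it is NP-complete to decide, given a permutation $\pi$ and
an integer $\beta$, whether $k$ stacks can sort $\pi$ with at most $\beta$ shuffles.
\end{theorem}

An \textit{arrangement} of a loopless multigraph $H$ is a bijection
$\sigma\colon V(H)\to\{1,\dotsc,|V(H)|\}$. Its \textit{cost} is
$\sum_{uv\in E(H)}|\sigma(u)-\sigma(v)|$. The problem \textsc{Minimum Linear
Arrangement} asks for an arrangement of least cost.

\begin{theorem}\label{thm:apx}
Let $\alpha$ be a positive integer. Suppose that a polynomial-time algorithm sorts
every permutation on two stacks with at most $\alpha$ times the least possible number
of shuffles. Then \textsc{Minimum Linear Arrangement} can be approximated within a
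factor of $3\alpha$ in polynomial time.
\end{theorem}

Raghavendra, Steurer, and Tulsiani \cite{rst} showed that, under the Small-Set
Expansion Hypothesis, \textsc{Minimum Linear Arrangement} is NP-hard to approximate
within any constant factor.

\section{Overview of the proofs}

\subsection{The direct count}

Suppose that two stacks sort $n$ items with $bn$ shuffles. The schedule is
essentially determined by how far the cursor travels before each of the $2n$ loads
and unloads. This gives $(O(b))^{2n}$ possibilities. Comparing with $n!$ yields only
$b=\Omega(\sqrt n)$, so we need to halve the exponent.

\subsection{Proof overview}

To do this, we color the tape in blocks of about $b$ items and forget the order
inside each block. The cursor changes blocks only $O(n)$ times. A loaded item simply
joins the block of the cursor, so only the unloads involve a choice among about $b$
items. The blocks must be split from time to time, but describing this takes only
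$O(n)$ bits in total. We get $(O(b))^n$ permutations (Lemma~\ref{lem:ring}). The same
count applies to every slow component, and multiplying the counts along a path gives
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:np}, we bury many items at the bottoms of the stacks. Unloading
them forces all other items to move back and forth between stacks $1$ and $2$. The
items that make no additional move keep their order on the tape, and this order
certifies that a certain digraph is acyclic.

For Theorem~\ref{thm:apx}, each vertex of $H$ is given a long row of strands. The
interlacing lets us call the cursor back to a row as often as we like, while
Observation~\ref{obs:strand} shows that a cheap schedule can barely move the rows.
Calling the cursor along the edges of $H$ then measures the cost of an arrangement.

\section{Observations and Lemmas}

The first observation is the usual rule for stacks in parallel \cite{evenitai}.

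\begin{observation}\label{obs:cross}
Suppose that two items are never shuffled, are in the stacks at the same time, and
are unloaded in the order in which they were loaded. Then they are on different
stacks.
\end{observation}
\begin{proof}
Otherwise, the later item covers the earlier one when the earlier one has to leave.
\end{proof}

We treat both kinds of slow components at once. A \textit{ring} is a cyclic
arrangement of some items and $h$ cursors. An \textit{insertion} puts a new item next
to a cursor, a \textit{deletion} removes an item that is next to a cursor, and a
\textit{step} moves a cursor over an item that is next to it. A \textit{run} on $m$
items starts and ends with no items and inserts $1,\dotsc,m$ in this order. Its
\textit{outcome} is the order in which the items are deleted.

\begin{observation}\label{obs:ring}
A slow component can be viewed as a ring with at most one cursor for each of its
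nodes. Moves into the component are insertions, moves out of it are deletions, and
moves inside it are steps.
\end{observation}
\begin{proof}
For two stacks, join the ends of the tape. For a cycle of queues, write the queues
in their cyclic order, each from back to front, and put a cursor between the front
of each queue and the back of the next.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $h$, $m$, and $b$ be positive integers, and let
$C_h:=6e\cdot2^{h+5}(7h+1)^7$. The runs on $m$ items with $h$ cursors and at most
$bm$ steps have at most $(C_hb)^m$ different outcomes.
\end{lemma}
\begin{proof}
Fix such a run, and \textit{mark} each item independently with probability $1/b$.
At any time, the \textit{color} of a cursor or an unmarked item is the first marked
item that one meets going counterclockwise from it. If the ring has no marked item,
then everything has one null color. Thus every color occupies a single arc. The
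\textit{block} of a cursor is the set of unmarked items that have its color.

Fix a time and a cursor. Starting from the cursor in either direction, the expected
number of unmarked items met before any marked item is at most
$\sum_{j\ge1}(1-1/b)^j=b-1$. So the expected size of its block is at most $2b$.
Define the following quantities, where each block is that of the acting cursor just
before the operation.
\begin{itemize}
  \item $Z_1$ is the number of steps over marked items.
  \item $Z_2$ is the sum of the block sizes over all insertions of marked items.
  \item $Z_3$ is the sum of the block sizes over all deletions.
\end{itemize}
We have $\mathbb{E}Z_1\le m$ and $\mathbb{E}Z_3\le2bm$. Whether an item is marked is
independent of the block just before its insertion, so $\mathbb{E}Z_2\le2m$. We can
therefore fix a marking with
\begin{equation}\label{eq:marking}
  Z_1+Z_2+Z_3/b\le5m.
\end{equation}

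The \textit{summary} of the ring consists of the clockwise cyclic order of its marked
items, the set of its unmarked items, and the colors of the unmarked items and the
cursors. A step over an unmarked item does not change the summary. For each other
operation, we record the acting cursor and one of seven types, together with any
additional data described below. Let $c$ be the color of the acting cursor.
\begin{itemize}
  \item \emph{A step over a marked item} (two types, by direction). The cursor takes
    the color that follows or precedes $c$.
  \item \emph{An insertion of an unmarked item.} The new item takes the color $c$.
  \item \emph{An insertion of a marked item $x$.} The item $x$ comes directly after
    $c$ in the cyclic order, or is alone if $c$ is null. Only objects of color $c$
    can change color. For each item of the block and each cursor, we record one bit
    that says whether it takes the color $x$.
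  \item \emph{A deletion of an unmarked item.} This item is in the block, and we
    record its rank by value in the block.
  \item \emph{A deletion of a marked item} (two types, by side of the cursor). This
    item is $c$ or the marked item that follows $c$. The objects of its color take
    the preceding color, or the null color if no marked item remains. We record the
    rank $0$.
\end{itemize}
In every case, the old summary and the record determine the new summary and the
deleted item, if there is one. So the whole record determines the outcome.

By \eqref{eq:marking}, we record at most $2m+Z_1\le7m$ operations, so there are at
most $(7h+1)^{7m}$ sequences of cursors and types. We record at most
$Z_2+hm\le(h+5)m$ bits. The summary tells us how many bits each operation uses, so we
can concatenate them and pad the result to length $(h+5)m$. Finally, the ranks are $m$
nonnegative integers with sum at most $Z_3\le5bm$, and there are
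$\binom{5bm+m}{m}\le(6eb)^m$ such sequences. The product of these three counts is at
most $(C_hb)^m$.
\end{proof}

A permutation fixes the order of the loads and the order of the unloads, but it does
not fix how the two are interleaved. The next lemma lets us prescribe this as well.

\begin{lemma}\label{lem:time}
Given a timetable $\Theta$ and an integer $\beta\ge0$, we can construct, in time
polynomial in $|\Theta|+\beta$, a permutation $\pi$ on the items of $\Theta$ and some
new items such that the following hold for two stacks.
\begin{itemize}
  \item Every schedule that follows $\Theta$ extends to a schedule that sorts $\pi$
    and has the same number of shuffles.
  \item Every schedule that sorts $\pi$ with at most $\beta$ shuffles restricts to a
    schedule that follows $\Theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Between every two consecutive letters of $\Theta$, insert a word
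$z_1z_1z_2z_2\dotsm z_{\beta+3}z_{\beta+3}$ on new items. Number all items in the
order of their second occurrences, and let $\pi$ list them in the order of their
first occurrences. For the first statement, unload each new item as soon as it has
been loaded.

For the second statement, consider one inserted word. At least three of its items
are never shuffled. By Observation~\ref{obs:cross}, these three are never all in the
stacks together. Hence $z_1$ is unloaded before $z_{\beta+3}$ is loaded. The letter
of $\Theta$ just before the inserted word is carried out before $z_1$ is unloaded,
whether that letter is a load or an unload. Likewise, the letter just after the word
is carried out after $z_{\beta+3}$ is loaded. So these two letters are carried out in
the correct order.
\end{proof}

The last lemma supplies the upper bounds. Its proof is in
Appendix~\ref{sec:algorithm}.

\begin{lemma}\label{lem:upper}
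If $\net$ has a fast component, then $f_\net(n)=O(n\log n)$. If $\net$ has depth
$d\ge1$, then $f_\net(n)=O(n^{1+1/d})$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:upper}, only the lower bounds remain.
\medskip

\noindent\textbf{Case 1: $\net$ has a fast component.}
Let $A$ be the number of arcs. A sequence of arcs sorts at most one permutation, so
$(A+1)^{f_\net(n)}\ge n!$. This proves \ref{I}.
\medskip

\noindent\textbf{Case 2: $\net$ has no fast component.}
Let $h$ be the number of nodes. The \textit{route} of an item is the sequence of
strong components through which it passes. Let $p$ be the number of possible routes,
and let $m:=\lceil n/p\rceil$.

Let $b$ be a positive integer, and suppose that a schedule sorts $\pi$ with at most
$bm$ moves. Some $m$ items share a route. Restrict the schedule to these items. They
enter each component of the route in the order in which they left the previous one,
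and they reach the output in increasing order. So their relative order in $\pi$ is
determined by how each component of the route rearranges them.

A trivial component does this in one of at most $4^m$ ways, since the rearrangement
is determined by the interleaving of the $m$ entries and the $m$ exits. By
Observation~\ref{obs:ring} and Lemma~\ref{lem:ring}, a slow component does it in one
of at most $(C_hb)^m$ ways. Hence some $m$ entries of $\pi$ have their relative order
in a set that does not depend on $\pi$ and has size at most $p\,4^{hm}(C_hb)^{dm}$.

Now choose $\pi$ uniformly at random. The entries in any $m$ fixed places have a
uniformly random relative order. Since $\binom nm\le2^{pm}$ and $m!\ge(m/e)^m$, the
probability that $\pi$ can be sorted with at most $bm$ moves is at most
\begin{equation}\label{eq:prob}
  \binom nm\frac{p\,4^{hm}(C_hb)^{dm}}{m!}
  \le p\left(\frac{2^p\,4^h\,e\,(C_hb)^d}{m}\right)^m .
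\end{equation}

If $d\ge1$, take $b:=\lfloor\varepsilon m^{1/d}\rfloor$, where $\varepsilon>0$
satisfies $2^p4^he(C_h\varepsilon)^d\le1/2$. For large $n$, we have $b\ge1$ and
$bm=\Omega(n^{1+1/d})$, and \eqref{eq:prob} is at most $p2^{-m}$. This proves
\ref{II}. If $d=0$, then \eqref{eq:prob} does not depend on $b$ and is less than $1$
for large $n$. This proves \ref{III}. \qed

\section{Proofs of Theorems~\ref{thm:np} and \ref{thm:apx}}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The problem is in NP because $n^2$ shuffles always suffice. We reduce from
\textsc{Feedback Arc Set}, which is NP-complete \cite{karp}: given a loopless digraph
$D$ and an integer $B\ge0$, decide whether deleting at most $B$ arcs can make $D$
acyclic. Let $D$ have arcs $e_1,\dotsc,e_m$ and vertices $v_{m+1},\dotsc,v_T$. We can
assume that $B\le m$.

Each arc $e_j$ has two \textit{arc items}: an item $a_j$ that belongs to its tail and
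an item $b_j$ that belongs to its head. If an item of $e_j$ belongs to $v_i$, then its
\textit{quota} is $2(i-j)-1$. Let $\beta$ be $B$ plus the sum of all quotas. There
are also items $z_0,\dotsc,z_m$.

The remaining items are \textit{wall items}, and each has a \textit{type} in
$\{1,\dotsc,k\}$. For a set $J$ of types, a \textit{$J$-round} is a list of new wall
items, one of each type in $J$, in increasing order of type. A \textit{$J$-wall} is a
concatenation of $2\beta+1$ such rounds. We use the following lists.
\begin{itemize}
  \item $W$ and $W'$ are $\{1,\dotsc,k\}$-walls.
  \item For $1\le i\le2T$, the list $W_i$ is a wall that has every type except $1$
    when $i$ is even, and every type except $2$ when $i$ is odd.
  \item For $1\le j\le m$, the list $X_j$ is just $z_j$.
  \item For $m<j\le T$, the list $X_j$ consists of the items that belong to $v_j$,
    with those of the entering arcs before those of the leaving arcs.
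\end{itemize}
Number the items so that they must be unloaded in the order
\[
  z_0\;W\;(W_1X_1W_2)\,(W_3X_2W_4)\dotsm(W_{2T-1}X_TW_{2T})\;W'.
\]
The permutation $\pi$ begins with the wall items of type $1$ in decreasing order,
then those of type $2$ in decreasing order, and so on. It ends with
$z_0\,a_1b_1z_1\,a_2b_2z_2\dotsm a_mb_mz_m$. Its length is polynomial in the size of
$D$.

\begin{claim}
If $D-F$ is acyclic for a set $F$ of at most $B$ arcs, then $\pi$ can be sorted with
at most $\beta$ shuffles.
\end{claim}
\begin{proof}
Take a topological order of $D-F$. Order the arc items first by the vertices to
which they belong and then by value, and call this order $\prec$. Then $a_j\prec b_j$
whenever $e_j\notin F$.

Load the wall items of type $i$ onto stack $i$. Load and unload $z_0$, and unload
$W$. From now on, we keep the arc items on the tape formed by stacks $1$ and $2$, in
the order $\prec$. For $j=1,\dotsc,T$, do the following.
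\begin{enumerate}
  \item Shuffle all arc items from stack $1$ to stack $2$. If $j\le m$ and
    $e_j\in F$, load $a_j$ onto stack $2$ when the cursor passes its place. Then
    unload $W_{2j-1}$.
  \item Shuffle the arc items back to stack $1$. If $j\le m$, load whichever of
    $a_j$ and $b_j$ are still waiting onto stack $1$ when the cursor passes their
    places, and then load and unload $z_j$. If $j>m$, unload each item of $X_j$ when
    it reaches the top of stack $2$, instead of shuffling it. Then unload $W_{2j}$.
\end{enumerate}
Finally, unload $W'$. Only arc items are shuffled. The number of shuffles of each one
equals its quota, except that $a_j$ has one more when $e_j\in F$.
\end{proof}

For the converse, fix a schedule that sorts $\pi$ with at most $\beta$ shuffles.

\begin{claim}\label{clm:moments}
After renumbering the stacks, the following holds. For each $1\le i\le2T$, there is
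a moment $\tau_i$ during the unloading of $W_i$ at which every arc item in the stacks
is on stack $1$ if $i$ is even, and on stack $2$ if $i$ is odd.
\end{claim}
\begin{proof}
All wall items are in the stacks when $z_0$ is unloaded. Choose a round
$f_1,\dotsc,f_k$ of $W$ and a round $g_1,\dotsc,g_k$ of $W'$ whose items are never
shuffled. By Observation~\ref{obs:cross}, we can number the stacks so that $f_j$ is
on stack $j$. Let $x$ be either $f_j$ or an item of type $j$ in some $W_i$ that is
never shuffled. The items
\[
  f_1,\dotsc,f_{j-1},x,g_{j+1},\dotsc,g_k
\]
are loaded in this order and unloaded in this order, so they are on $k$ different
stacks. This leaves only one stack for $x$, and taking $x=f_j$ shows that it is stack
$j$.

At most $\beta$ rounds of $W_i$ contain an item that is ever shuffled, and at most
$\beta$ rounds have a shuffle between their first and last unloads. Choose a round of
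neither kind, and let $\tau_i$ be the moment just before its first unload. An arc
item that is present at $\tau_i$ stays where it is throughout the round. It was
loaded after every wall item, so it would cover any item of the round on its stack.
It is therefore on the one stack that the round does not use.
\end{proof}

Consider an item of $e_j$ that belongs to $v_i$. It is loaded before $z_j$, so it is
present at each of the moments $\tau_{2j},\dotsc,\tau_{2i-1}$. By
Claim~\ref{clm:moments}, it is shuffled between every two consecutive ones, and these
shuffles make up its quota. Call the item \textit{tight} if it has no other shuffle.
At most $B$ arc items are not tight.

A tight item is loaded onto stack $1$, moves only between stacks $1$ and $2$, and is
unloaded from stack $2$. So the restriction of the schedule to the tight items is a
schedule on two stacks. All tight items are present at $\tau_{2m}$. Let $\prec$ be
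their order on the tape, which never changes.

If $a_j$ and $b_j$ are both tight, then both stay on stack $1$ from their loads until
$\tau_{2j}$, so $a_j\prec b_j$. If $x$ precedes $y$ in $X_i$ for some $i>m$, and both
are tight, then both stay on stack $2$ from $\tau_{2i-1}$ until their unloads. So $x$
is above $y$, which means that $x\prec y$. A directed cycle
$e_{j_1},\dotsc,e_{j_r}$ whose items are all tight would now give
\[
  a_{j_1}\prec b_{j_1}\prec a_{j_2}\prec\dotsb\prec b_{j_r}\prec a_{j_1},
\]
which is impossible. Hence deleting the at most $B$ arcs that have an item that is
not tight makes $D$ acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
The least cost of an arrangement is the sum of the least costs for the components.
So we can assume that $H$ is connected and has $N\ge2$ vertices and $M$ edges. Let
$\lambda$ be the least cost, so $1\le\lambda\le NM$. Define
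\begin{gather*}
  \rho:=5N^2,\qquad L:=2\rho M,\qquad R:=12\alpha\rho NM,\qquad X:=(2R+1)(L+1),\\
  \delta:=12RX,\qquad w:=12\delta X,\qquad \beta:=Rw/2.
\end{gather*}
These numbers are polynomial in the size of $H$, and $\delta^2=2\beta$. Double every
edge of $H$ and go $\rho$ times around an Euler tour. This gives a walk
$v_0,\dotsc,v_L$ that uses every edge of $H$ exactly $2\rho$ times.

Each vertex $v$ has a \textit{row} of $2w$ strands, indexed by
$-w,\dotsc,-1,1,\dotsc,w$. Let $P_v$ be the sequence of visits to its strands
$1,\dotsc,w,w,\dotsc,1$, and let $Q_v$ be the sequence of visits to its strands
$-1,\dotsc,-w,-w,\dotsc,-1$. We call each copy of $P_v$ or $Q_v$ an
\textit{excursion}. The timetable $\Theta$ has three parts.
\begin{enumerate}
  \item For each row in turn, load the first items of its strands in the order
    $-w,\dotsc,-1,w,\dotsc,1$.
  \item For $i=0,\dotsc,L$, make the visits $P_{v_i}(Q_{v_i}P_{v_i})^R$.
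  \item For each row in turn, unload the last items of its strands in the order
    $1,\dotsc,w,-1,\dotsc,-w$.
\end{enumerate}
The second part has $X$ excursions and $2wX$ visits.

\begin{claim}\label{clm:cheap}
Some schedule follows $\Theta$ with at most $5\rho w\lambda$ shuffles.
\end{claim}
\begin{proof}
Lay the rows on the tape in the order of an optimal arrangement $\sigma$, each in the
order of its indices. A strand next to the cursor can be visited without a shuffle by
loading the new item on the other side of the cursor. This carries the cursor past
the strand. So an excursion that starts in the middle of its row needs no shuffle and
ends where it started. Similarly, loading or unloading a row needs no shuffle once
the cursor is in place.

Traveling from the middle of row $u$ to the middle of row $v$ takes
$2w|\sigma(u)-\sigma(v)|$ shuffles, for a total of $4\rho w\lambda$ along the walk.
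There are at most $2N+1$ other trips, and each takes at most $2wN$ shuffles. Together
these take at most $5N^2w=\rho w$.
\end{proof}

Apply Lemma~\ref{lem:time} to $\Theta$ and $\beta$, and run the assumed algorithm on
the resulting permutation. By Claim~\ref{clm:cheap}, it uses at most
$5\alpha\rho w\lambda\le\beta$ shuffles. So we obtain a schedule that follows
$\Theta$ with $S$ shuffles, where
\begin{equation}\label{eq:S}
  S+w\le6\alpha\rho w\lambda\le\beta.
\end{equation}

Let $x(p)$ be the position of the strand $p$ at the start of the second part. Call
$p$ \textit{steady} if its position stays within $\delta$ of $x(p)$ throughout that
part. By Observation~\ref{obs:strand}\ref{drift}, all changes of position sum to at
most $2S\le\delta^2$. So at most $\delta$ strands are not steady.

For each vertex $v$, let $p_v$ be the steady strand of least positive index in its
row. For an excursion $E$ of $v$, let $\ell(E)$ be the difference between the largest
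and smallest values of $x$ on the set that consists of $p_v$ and the steady strands
visited by $E$. Note that $\ell(E)\ge w-\delta-1\ge w-2\delta$.

\begin{claim}\label{clm:account}
We have
\[
  \sum_E\bigl(2\ell(E)-2w+4\delta\bigr)
  +\sum_{i=1}^L|x(p_{v_i})-x(p_{v_{i-1}})|\le S+w.
\]
\end{claim}
\begin{proof}
Let $y_j$ be the position of the $j$th visited strand just before that visit. By
Observation~\ref{obs:strand}\ref{travel},
\begin{equation}\label{eq:variation}
  \sum_j|y_{j+1}-y_j|\le S+2wX.
\end{equation}
Cut the sequence $(y_j)$ at both visits to $p_v$ in every copy of every $P_v$. The
pieces between consecutive cuts are of two kinds.

First, each excursion $E$ of $v$ has its own piece, which starts and ends at $p_v$
and includes every steady strand of $E$. For a copy of $P_v$, this is the piece
between its two cuts. For a copy of $Q_v$, it is the piece between the neighboring
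copies of $P_v$. In this piece, keep only the two ends and one visit to each of the
two strands that define $\ell(E)$. This leaves at most three differences, and
replacing the positions by their $x$-values changes each by at most $2\delta$. So the
piece contributes at least $2\ell(E)-6\delta$ to \eqref{eq:variation}.

Second, for each $1\le i\le L$, one piece leads from $p_{v_{i-1}}$ to $p_{v_i}$. It
contributes at least $|x(p_{v_i})-x(p_{v_{i-1}})|-2\delta$. Therefore, the left side
of the claim is at most $S+10\delta X+2\delta L\le S+w$.
\end{proof}

Every term in Claim~\ref{clm:account} is nonnegative, and every excursion occurs at
least $R$ times. With \eqref{eq:S}, this gives $2R(\ell(E)-w)\le\beta$, so
$\ell(E)\le5w/4$. Hence every steady strand $p$ in the row of $v$ satisfies
$|x(p)-x(p_v)|\le5w/4$. Two different rows $u$ and $v$ have at least $4w-\delta$
steady strands between them, and these have distinct $x$-values. It follows that
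\[
  |x(p_u)-x(p_v)|\ge4w-\delta-1-5w/2\ge w.
\]
Let $\sigma$ arrange the vertices in increasing order of $x(p_v)$. We can compute
$\sigma$ from the schedule, and $|x(p_u)-x(p_v)|\ge w|\sigma(u)-\sigma(v)|$ for all
$u$ and $v$. Since the walk uses every edge $2\rho$ times, Claim~\ref{clm:account}
and \eqref{eq:S} show that the cost of $\sigma$ is at most
$(S+w)/(2\rho w)\le3\alpha\lambda$.
\end{proof}

\section{Further Directions}

\subsection{The Leading Constant}

We made no effort to reduce the constant in Lemma~\ref{lem:ring}, and our bounds for
two stacks differ by a large constant factor. We do not know whether $f_\net(n)/n^2$
converges for this network, or whether a random permutation is asymptotically as hard
as the worst one.

\subsection{Approximation and Restricted Schedules}

Theorem~\ref{thm:apx} leaves room for a polylogarithmic approximation with two
stacks. Its proof does not extend to three stacks, since the third stack can be used
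to reorder the rows cheaply. One can also require that all items be loaded before any
is unloaded, as in the variant studied in \cite{mp}. The lower bounds of
Theorem~\ref{thm:main} still hold under this requirement, but our hardness proofs do
not apply, because they interleave loads and unloads.

\appendix
\section{Algorithm}\label{sec:algorithm}

Here we prove Lemma~\ref{lem:upper}. Subtract $1$ from every item, and sort stably by
one digit at a time, starting with the least significant. An item can be sent along a
path in $O(1)$ moves, provided that every inner node of the path is a stack or an
empty queue.
\medskip

\noindent\textbf{Networks of depth $d\ge1$.}
Use base $q:=\lceil n^{1/d}\rceil$. Take a path from the input to the output that
meets $d$ slow components, and let $U_i$ be its last node in the $i$th of them. Send
all items to $U_1$. To \textit{forward} an item from $U_i$ is to send it along the
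path to $U_{i+1}$, or to the output if $i=d$. For $i=1,\dotsc,d$, and for each
$c=0,\dotsc,q-1$ in turn, do the following.
\begin{enumerate}[label=(S.\arabic*)]
  \item If $U_i$ is a stack, move all of its items to the other stack of the
    component. Move them back one at a time, and immediately forward each one whose
    $i$th digit is $c$.
  \item If $U_i$ is a queue, take each of its items once. Forward the item if its
    $i$th digit is $c$, and otherwise send it around the cycle.
\end{enumerate}
In both cases, the items are examined in the order in which they first reached $U_i$.
So they leave $U_i$ stably sorted by the $i$th digit. The total number of moves is
$O(nq)$.
\medskip

\noindent\textbf{Networks with a fast component.}
Use base $2$, and send all items to a node $U$ of the component, chosen as below. It
suffices to sort the items in $U$ stably by one bit with $O(n)$ moves. Since the
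component is neither trivial nor slow, one of the following cases applies.
\begin{enumerate}[label=(F.\arabic*)]
  \item The component has a queue $U$ and a stack $V$. Send each item to $V$, and
    send it straight back to $U$ if its bit is $0$. Then empty $V$ into $U$. This
    puts the items with bit $1$ last, in reverse order. Doing it a second time
    restores their order.
  \item The component has only stacks, including three stacks $U$, $V_0$, and $V_1$.
    Send each item with bit $c$ to $V_c$. Then empty $V_1$ into $U$, followed by
    $V_0$.
  \item The component has only queues, and some queue $U$ has two out-neighbors in
    it. Let $C$ be a shortest cycle through $U$, and let $V$ be an out-neighbor of
    $U$ in the component other than its successor on $C$. By the choice of $C$, the
    node $V$ is not on $C$. Send each item with bit $0$ around $C$ and each item with
    bit $1$ to $V$. Then empty $V$ into $U$.
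\end{enumerate}
After $\lceil\log_2n\rceil$ bits, send the items from $U$ to the output. \qed

\end{document}
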